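\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\vk}{\vec{\kappa}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The elastic flow of curves with corners]{Existence and non-uniqueness for the elastic flow of curves with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the elastic flow of closed or clamped curves in $\R^d$ can be started from every curve which has finite elastic energy between finitely many corners. This includes all polygons, with no restriction on the angles, and allows cusps. The solution is smooth for positive times and, if length is penalized, converges to an elastica. The main step is the construction of a self-similar expanding solution with any prescribed total curvature. As a consequence, uniqueness fails in the scale-invariant class $\E=O(t^{-1/4})$ for every such initial curve, even for the round circle.
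\end{abstract}

\maketitle

\section{Introduction and main results}

Let $I=[0,\ell]$ or $I=\R/\ell\mathbb{Z}$, and let $d\geq 2$. The \emph{elastic energy} of an immersion $f\colon I\to\R^d$ with arc-length $s$ and curvature vector $\vk=\partial_s^2f$ is
\[
\E(f)=\frac12\int_I|\vk|^2\dd s .
\]
Its $L^2(\mathrm{d}s)$-gradient is $\nabla\E(f)=\nabla_s^2\vk+\frac12|\vk|^2\vk$, where $\nabla_s$ is the normal part of $\partial_s$. For a fixed $\lambda\in\R$, the \emph{elastic flow} is the gradient flow of $\E$ plus $\lambda$ times the length. Given an initial curve $f_0$, we consider
\begin{equation}\label{EF}
\left\{\begin{array}{ll}
\partial_t^\perp f=-\nabla_s^2\vk-\frac12|\vk|^2\vk+\lambda\vk&\text{on }(0,T)\times I,\\[2pt]
f=f_0,\quad \partial_sf=\partial_sf_0&\text{on }(0,T)\times\partial I.
\end{array}\right.
\end{equation}
The tangential velocity is left free. For closed curves the second line is void.

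If $f_0$ is smooth and $\lambda>0$, solutions exist for all times \cite{DKS,Lin} and converge \cite{DPS,MP}; see \cite{MPP} for a survey. Less is known about how rough $f_0$ may be. Rupp and Spener \cite{RS} constructed smooth solutions from initial curves in the energy space $W^{2,2}$, for the variant in which $\lambda$ is a multiplier fixing the length, and left their uniqueness open. The minimizing movement approach, see e.g.\ \cite{BHV}, also requires finite energy. For the closely related Willmore flow one can start from $C^{1,\alpha}$-surfaces \cite{LSS}, or from graphs with small Lipschitz constant, by the work of Koch and Lamm \cite{KL}. Applied to cylinders, the latter result yields a solution of \eqref{EF} with $\lambda=0$ out of a corner of small angle. The self-similar solutions of the surface diffusion flow in \cite{AG} likewise need a small angle.

These results do not apply to a general polygon. A corner has infinite energy, and it is invariant under the scaling of the flow, so it does not become a small perturbation on small scales. Since the equation is of fourth order, there are no barriers either. In this article we remove all restrictions on the angles. Our first result provides the local model.

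\begin{thm}\label{thm:exp}
For every $\alpha\in\R$ there is a smooth curve $\gamma\colon\R\to\R^2=\mathbb{C}$, parametrized by arc-length, with total signed curvature $\alpha$ and
\begin{equation}\label{exp}
\nabla\E(\gamma)+\tfrac14\gamma^\perp=0 .
\end{equation}
Moreover, for some $\sigma_\alpha\in\R$, the function $\gamma(s)-(s\pm\sigma_\alpha)e^{\pm i\alpha/2}$ and all its derivatives decay exponentially as $s\to\pm\infty$.
\end{thm}

Thus $t^{1/4}\gamma$ is an elastic flow with $\lambda=0$ coming out of two rays. For $\alpha=\pi$ it opens a cusp, and for $\alpha=2\pi$ it grows a loop out of a straight line. The cylinders over these curves are self-similar Willmore flows out of arbitrary wedges. Closed self-similar solutions were studied in \cite{MW,AW}.

We call a Lipschitz curve $f_0\colon I\to\R^d$, parametrized by arc-length, \emph{piecewise $W^{2,2}$} if there are interior \emph{marked points} $x_1,\dots,x_n$ such that $f_0\in W^{2,2}$ on each component of $I\setminus\{x_1,\dots,x_n\}$. The one-sided tangents $\tau_j^\pm=f_0'(x_j\pm)$ are arbitrary and may coincide. For each $j$, choose an oriented plane containing $\tau_j^\pm$ and \emph{any} $\alpha_j\in\R$ such that the rotation by $\alpha_j$ in this plane maps $\tau_j^-$ to $\tau_j^+$. Let $\gamma_j$ be the curve from Theorem~\ref{thm:exp} for $\alpha_j$, placed in this plane so that $\gamma_j'(\pm\infty)=\tau_j^\pm$.

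\begin{thm}\label{thm:main}
Let $\lambda\in\R$, let $f_0$ be piecewise $W^{2,2}$, and choose $\gamma_1,\dots,\gamma_n$ as above. Then there are $T>0$ and a smooth family of immersions $f\colon(0,T)\times I\to\R^d$ solving \eqref{EF} such that, as $t\to0$,
\begin{enumerate}[(i)]
\item $f(t)\to f_0$ in $W^{1,p}$ for all $p<\infty$, and locally in $C^1$ away from the marked points;
\item $y\mapsto t^{-1/4}\big(f(t,x_j+t^{1/4}y)-f_0(x_j)\big)$ converges in $W^{2,2}_{loc}(\R)$ to a parametrization of $\gamma_j$;
\item the measures $\frac12t^{1/4}|\vk|^2\dd s$ on $I$ converge weakly to $\sum_j\E(\gamma_j)\delta_{x_j}$.
\end{enumerate}
If $\lambda>0$, we may take $T=\infty$, and $f(t)$ converges smoothly after reparametrization to an elastica as $t\to\infty$.
\end{thm}

The choice $|\alpha_j|\leq\pi$ rounds off each corner in the natural way. The other choices show that the initial curve does not determine the flow.

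\begin{cor}\label{cor:nonunique}
Let $\lambda\in\R$ and let $f_0$ be piecewise $W^{2,2}$, for instance smooth. Then \eqref{EF} has uncountably many smooth solutions with $f(t)\to f_0$ in $W^{1,p}$ for all $p<\infty$ and $\E(f(t))=O(t^{-1/4})$ as $t\to0$, no two of which agree up to reparametrization near $t=0$. For closed planar curves, this remains true if the turning number of $f(t)$ is prescribed to be any integer.
\end{cor}

For example, let $\lambda>0$. The circle of radius $(2\lambda)^{-1/2}$ is stationary. By the classification of closed planar elasticae \cite{LS}, it is also the initial datum of flows converging to each multiply covered circle, and of flows converging to a possibly multiply covered figure-eight. This is reminiscent of reverse bubbling for the harmonic map flow \cite{Top}, except that here the new loop is self-similar.

\begin{remark}
We only treat a fixed parameter $\lambda$. For the length-preserving flow, scaling suggests a multiplier of size $t^{-1/2}$, which would enter \eqref{exp}, and we do not solve that equation. Also, Corollary~\ref{cor:nonunique} does not decide uniqueness among solutions of bounded energy, which is the setting of \cite{RS}.
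\end{remark}

We prove Theorem~\ref{thm:exp} by Leray--Schauder degree, as Jia and \v{S}ver\'ak did for the Navier--Stokes equations \cite{JS1}. The difficulty lies in the a priori estimates. We find a Lyapunov function for the profile equation which is monotone as long as the suitably normalized curvature stays above $-\frac34$, and we show that the relevant solutions can never reach this value. The idea of inserting expanders at the singular points of the initial datum is well known for second order flows \cite{INS,LMPS}. Our expanders may be unstable. We therefore solve the linearized problem from logarithmic time $-\infty$ with a weight that avoids the spectrum, in the spirit of \cite{JS2}.

The article is organized as follows. Section~\ref{sec:exp} contains the proof of Theorem~\ref{thm:exp}. In Section~\ref{sec:ste} we construct the flow for a short time by a fixed point argument. Section~\ref{sec:end} deals with smoothing and long time behavior and completes the proofs.

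\section{Self-similar solutions}\label{sec:exp}

\subsection{The profile equation}
Let $\gamma$ be a planar curve with $\gamma'=e^{i\theta}$. Put $k=\theta'$ and $w=k'$, and write $\gamma=(q-ih)e^{i\theta}$. The equation $\nabla\E(\gamma)+\frac12\gamma^\perp=0$, which differs from \eqref{exp} by a dilation with factor $2^{1/4}$, becomes
\begin{equation}\label{ode}
k'=w,\qquad 2w'=h-k^3,\qquad h'=kq,\qquad q'=1-kh .
\end{equation}
Conversely, each solution of \eqref{ode} defines such a curve. Solutions are real analytic. They are global, since $\sqrt{q^2+h^2}$ is $1$-Lipschitz and $(w^2+\frac14k^4)'=hw$. The unit circle is the equilibrium $(k,w,h,q)=(1,0,1,0)$.

Direct differentiation gives
\begin{align}
H&:=w^2+\tfrac14k^4-hk,& H'&=-qk^2,\notag\\
D&:=2wh-qk^2,& D'&=h^2-k^2,\label{ids}\\
M&:=2qw+k^2h-2k,& M'&=qh.\notag
\end{align}
The Lyapunov function mentioned in the introduction is
\begin{equation}\label{Q}
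Q:=2w(h-1)+q(1-k^2),\qquad Q'=R(k,h):=\Big(h-\frac{1+k}2\Big)^2+(1-k)^2\Big(k+\frac34\Big).
\end{equation}
Its mirror image $\tilde Q:=2w(h+1)+q(1-k^2)$ satisfies $\tilde Q'=R(-k,-h)$. Where $|k|<1$, we also have
\begin{equation}\label{rot}
\Big(\frac{h-1}{1-k^2}\Big)'=\frac{kQ}{(1-k^2)^2},\qquad \Big(\frac{h+1}{1-k^2}\Big)'=\frac{k\tilde Q}{(1-k^2)^2}.
\end{equation}

\begin{defi}
A \emph{profile} is a solution of \eqref{ode} on $[0,\infty)$ with $w(0)=q(0)=0$ such that $k\to0$ and $q\to\infty$ as $s\to\infty$. It is \emph{admissible} if $k(0)\geq0$ and $k\geq-\frac34$ everywhere.
\end{defi}

A profile extends to a solution on $\R$ with $k,h$ even and $w,q$ odd. On $\{k\geq-\frac34\}$, the function $R$ is nonnegative and vanishes only at $(1,1)$ and $(-\frac34,\frac18)$. Hence $Q$ is strictly increasing along every solution with $k\geq-\frac34$ except the circle. In particular, for an admissible profile,
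\begin{equation}\label{Qpos}
Q(0)=0\qquad\text{and}\qquad Q>0\ \text{ on }(0,\infty).
\end{equation}

\begin{lem}\label{lem:decay}
Suppose a solution of \eqref{ode} satisfies $|k|\leq1$ and $q\geq\delta>0$ on $[s_0,\infty)$. Then $|k|+|w|+|h|\leq Ce^{-\eta(s-s_0)}$ there, where $C,\eta>0$ depend only on $\delta$ and on a bound for the solution at $s_0$.
\end{lem}
\begin{proof}
We have $(D+kw)'=h^2-k^2+w^2+\frac12kh-\frac12k^4\geq\frac12h^2+w^2-2k^2$. With $\Theta=qk^2+h^2+w^2$, the function $J=H-\frac\delta4(D+kw)$ therefore satisfies $J'\leq-c\,\Theta$ and $|J|\leq C\Theta$. If $J$ were negative somewhere, $|J|$ would grow exponentially, whereas the solution grows at most polynomially. Thus $J\geq0$. It follows that $J$ decays exponentially, and so does $\int_s^\infty\Theta\leq J(s)/c$. The pointwise bound follows from $|(k^2+w^2+h^2)'|\leq C(1+q)(k^2+w^2+h^2)$ and $q\leq C+s-s_0$.
\end{proof}

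So along any profile, $k,w,h$ and, by \eqref{ode}, all their derivatives decay exponentially, and $q-s$ converges exponentially. We call $\alpha=2\int_0^\infty k\dd s$ the \emph{angle} of the profile.

\subsection{The curvature stays above $-\frac34$}

\begin{lem}\label{lem:lobe}
Consider an admissible profile and $0\leq s_*<s_2\leq\infty$ such that $w(s_*)=0$, $k<0$ on $(s_*,s_2)$, and $k\to0$ as $s\to s_2$. Then $q>0$ on $(s_*,s_2)$ and
\[
H(s_*)\geq\int_{s_*}^{s_2}qk^2\dd s>0 .
\]
\end{lem}
\begin{proof}
We have $q>0$ just to the right of $s_*$. This follows from \eqref{Qpos} if $s_*>0$. If $s_*=0$, it follows from $k(0)=0$ and $q'(0)=1$. Moreover $\tilde Q(s_*)=Q(s_*)\geq0$, so $\tilde Q>0$ on $(s_*,s_2)$.

Suppose $q$ has a first zero $s_0\in(s_*,s_2)$. There $kh\geq1$, so $h<-1$, and $\tilde Q>0$ gives $w<0$. By \eqref{rot}, $h<-1$ on $[s_0,s_2)$, and hence $2w'=h-k^3<0$. Thus $k$ is decreasing on $[s_0,s_2)$ and cannot tend to zero. This proves $q>0$. The inequality follows from \eqref{ids}, since $H$ has a nonnegative limit at $s_2$.
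\end{proof}

At a critical point of $k$ with $k<0$, the inequality $H>0$ gives $h>\frac14k^3>k^3$. Such a point is therefore a strict local minimum. Hence each component of $\{k<0\}$ contains exactly one critical point.

\begin{lem}\label{lem:depth}
Every admissible profile satisfies $k>-\frac34$.
\end{lem}
\begin{proof}
Put $c=\frac34$ and $m=-k$. Suppose $m(s_*)=c$, and let $(s_1,s_2)$ be the component of $\{k<0\}$ containing $s_*$. Denote values at $s_*$ by a star, and set $\mu=h_*+c^3$. By Lemma~\ref{lem:lobe}, $H_*=c(h_*+\frac14c^3)>0$, so $\mu>0$.

\underline{Step 1: The way back to zero.} On $(s_*,s_2)$ both $m$ and $h$ decrease. Thus $2w'\leq\mu$ and $w^2\leq\mu(c-m)$. Lemma~\ref{lem:lobe} and $h'=-mq$ give $H_*\geq m\,(h_*-h)$. So as long as $m\geq\frac12$, we have $h\geq-\frac12h_*-\frac12c^4$.

In this range $q\geq q_*$. Indeed, if $h_*\leq1$, then $q'=1+mh>0$. If $h_*>1$, then $|h|\leq h_*$, while $q^2+h^2$ increases. Consequently,
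\[
H_*\geq q_*\int_{1/2}^{c}\frac{m^2\dd m}{\sqrt{\mu(c-m)}}=\frac{9\,q_*}{20\sqrt\mu},
\]
that is,
\begin{equation}\label{up}
q_*\leq\tfrac53\big(h_*+\tfrac14c^3\big)\sqrt{h_*+c^3}.
\end{equation}

\underline{Step 2: The way down.} On $(s_1,s_*]$ we use the backward variable $\sigma=s_*-s$ and put $v=-w\geq0$. Then
\[
\dot m=-v,\qquad 2\dot v=h+m^3,\qquad \dot h=mq,\qquad \dot q=-1-mh .
\]
Since $Q=q(1-m^2)+2v(1-h)>0$, we have $q>0$ wherever $h\geq1$. Hence $\max\{h,1\}$ is nondecreasing in $\sigma$, and $v^2\leq(\max\{h,1\}+c^3)(c-m)$. By \eqref{Q} and \eqref{Qpos},
\begin{equation}\label{low}
\frac7{16}q_*=Q_*\geq\int_0^c\frac{R}{v}\dd m,\qquad R=z^2+U,
\end{equation}
where $z=h-\frac{1-m}2$ and $U=(1+m)^2(c-m)\leq\frac34+\frac m2$.

For fixed $m$, the quotient $R/\sqrt{h+c^3}$ is increasing in $h\geq0.7$, because there
\[
4z(h+c^3)-z^2\geq z(3h+4c^3)\geq3.78\,\big(0.2+\tfrac m2\big)\geq U .
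\]
Thus $R/v\geq U/\sqrt{(1+c^3)(c-m)}$, both when $h\leq1$ and when $h>1$. Since
\[
\int_0^c(1+m)^2\sqrt{c-m}\dd m=\frac{121}{105}\,c^{3/2}>0.748,
\]
we obtain $q_*>1.43$ from \eqref{low}. For $h_*\leq0.7$, the right hand side of \eqref{up} is less than $1.43$. Therefore $h_*>0.7$.

\underline{Step 3: Conclusion.} As long as $h\leq1$ and $\sigma\leq0.8$, we have
\[
q\geq1.43-1.75\,\sigma>0,\qquad m\geq c-\tfrac14(1+c^3)\sigma^2>0.52 .
\]
If $h\leq1$ held up to $\sigma=0.8$, we would get $h>0.7+0.52\cdot0.584>1$ there. So $h$ reaches the value $1$ while $q$ is still positive, or $h_*\geq 1$. By Step~2, $q>0$ on all of $(s_1,s_*]$, and $h$ is increasing in $\sigma$.

It follows that $v^2\leq(h+c^3)(c-m)$ and $R/v\geq R(-m,h_*)/\sqrt{\mu(c-m)}$. The weight $(c-m)^{-1/2}$ on $(0,c)$ has mass $\sqrt3$ and barycenter $\frac12$. With $x=h_*-\frac14>0$, Jensen's inequality, \eqref{low} and \eqref{up} yield
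\[
0.748+\sqrt3\,x^2\leq\tfrac7{16}q_*\sqrt\mu\leq\tfrac{35}{48}\big(h_*+\tfrac14c^3\big)(h_*+c^3)\leq0.73\,x^2+0.75\,x+0.175 .
\]
Hence $x^2-0.75\,x+0.573\leq0$, which is impossible.
\end{proof}

\subsection{The curvature at the center stays positive}
We first show that $Q$ must be small as long as the profile has values $k>1$ ahead of it.

\begin{lem}\label{lem:top}
Suppose an admissible profile has $\max k>1$, and let $s_1$ be the last critical point of $k$ with $k>1$. Then $Q(s_1)<1$.
\end{lem}
\begin{proof}
Suppose not, so that $Q\geq1$ on $[s_1,\infty)$. Put $K=k(s_1)$, $v=-w$ and $B=Q-q$. After $s_1$ we have $v>0$ until $k$ reaches $1$. Moreover,
\begin{equation}\label{B}
B'=h^2-h+k^3-k^2,\qquad 2v(1-h)=B+qk^2\geq(1-k^2)B+k^2 .
\end{equation}

\underline{Step 1: From $k=K$ to $k=\min\{K,\frac65\}$.} We have $B(s_1)=Q(s_1)\frac{K^2}{K^2-1}\geq\frac{K^2}{K^2-1}$, which is at least $\frac95$ if $K\leq\frac32$.

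Let $K>\frac32$, and put $X=K^2-\frac94$ and $G=B-B(s_1)$. For $k\geq\frac32$ one has $B'\geq\frac14(k^3-h)=\frac12v'$ and $B'\geq\frac k2$. Hence $G\geq\frac v2$ and $(G^2)'\geq-\frac14(k^2)'$. When $k$ reaches $\frac32$, this gives
\[
G\geq\frac{\sqrt X}2\geq\frac{4X}{5(X+\frac54)}=\frac95-\frac{K^2}{K^2-1},
\]
so again $B\geq\frac95$. Since $B'>0$ for $k\geq\frac65$, in both cases $B\geq\frac95$ when $k=\min\{K,\frac65\}$.

\underline{Step 2: Down to $k=1$.} For $h<1$ and $k\geq-\frac34$ we have
\begin{equation}\label{loss}
-(1-h)B'=h(1-h)^2+(1-h)k^2(1-k)\leq\tfrac4{27}+k^2(1-k)_+ .
\end{equation}
For $h\geq0$ this is clear, and for $h<0$ it follows from $k^2(1-k)\leq1$.

If $1\leq k\leq\frac65$ and $B\leq\frac95$, then \eqref{B} gives $2v(1-h)\geq0.6$. In this case \eqref{loss} shows $B'\geq-\frac v2=\frac12k'$. Thus $B\geq1.7$ when $k$ reaches $1$.

\underline{Step 3: Below $k=1$.} For $|k|\leq1$, \eqref{B} gives $2v(1-h)\geq\min\{B,1\}$. As long as $B>0$, we therefore have $v>0$ and $h<1$. By \eqref{loss}, the function $\Phi=\int_0^B\min\{b,1\}\dd b$ satisfies $\Phi'\geq-2v\big(\frac4{27}+k^2(1-k)\big)$. It starts at a value at least $1.2$ and loses at most
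\[
2\int_{-3/4}^1\Big(\frac4{27}+k^2(1-k)\Big)\dd k<1.13 .
\]
So $B$, and with it $2v(1-h)$, stays bounded away from zero forever. This contradicts $w,h\to0$.
\end{proof}

\begin{lem}\label{lem:center}
An admissible profile with $k(0)=0$ has $k\equiv0$.
\end{lem}
\begin{proof}
Put $b=h(0)$ and note that $H(0)=M(0)=0$. If $b=0$, the solution is $(0,0,0,s)$. The case $b<0$ is excluded by Lemma~\ref{lem:lobe} with $s_*=0$.

Let $b>0$, and let $s_0>0$ be the first point where $k=1$ or $q=0$. On $(0,s_0)$, the function $H$ is negative and decreasing. Hence $k>0$, $h$ is increasing, and $w^2\leq hk$. Since $H\to0$ at infinity, $s_0$ is finite. We show that $Q(s_0)\geq1$ and that $k$ exceeds $1$ after $s_0$. This contradicts Lemma~\ref{lem:top}.

\underline{Case 1: $k(s_0)=1$.} With $u=(1-k)^2(1+k)$ and $y=h-1$ we have $R=u+y^2+(1-k)y$. The quadratic polynomial $R-\frac78u(1+\frac y2)$ in $y$ has discriminant
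\[
(1-k)^2\Big[\Big(\frac{9+7k^2}{16}\Big)^2-\frac{1+k}2\Big].
\]
The bracket is convex, and nonpositive at $k=0$ and $k=1$. Thus $R\geq\frac78u\sqrt h\geq\frac78u|w|/\sqrt k$ on $(0,s_0)$, and
\[
Q(s_0)\geq\frac78\int_0^1\frac{(1-k)^2(1+k)}{\sqrt k}\dd k=\frac{16}{15}.
\]
As $Q=2w(h-1)$ at $s_0$, we have $w(s_0)\neq0$. So $k$ crosses the value $1$.

\underline{Case 2: $q(s_0)=0$ and $k(s_0)<1$.} Denote values at $s_0$ by the index $0$. From $M'=qh\geq hh'$ we get
\[
k_0(k_0h_0-2)\geq\tfrac12(h_0^2-b^2)>0 .
\]
Therefore $k_0h_0>2$ and $b^2\geq h_0^2-2h_0+4\geq3$. In particular $w'>0$ on $[0,s_0]$, and $w_0^2=\int_0^{k_0}(h-k^3)\dd k\geq k_0$. It follows that
\[
Q(s_0)=2w_0(h_0-1)\geq2\sqrt{k_0}\,(2/k_0-1)\geq2 .
\]
By \eqref{rot}, the inequalities $h>1$ and $w'>0$ persist as long as $k<1$. So $k$ crosses the value $1$.
\end{proof}

\subsection{A priori bounds}

\begin{lem}\label{lem:bounds}
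There are $C,\eta>0$ such that every admissible profile, with angle $\alpha$ and with $s_0\geq0$ the last zero of $q$, satisfies
\[
|k|+|w|+|h|\leq Ce^{-\eta(s-s_0)}\quad\text{for }s\geq s_0,\qquad s_0\leq\alpha+C .
\]
\end{lem}
\begin{proof}
\underline{Step 1: The solution is bounded at $s_0$.} Otherwise, $\Lambda=(|k|+|w|^{1/2}+|h|^{1/3})(s_0)\to\infty$ along a sequence of profiles. The functions $(\Lambda^{-1}k,\Lambda^{-2}w,\Lambda^{-3}h,\Lambda^{-3}q)(s_0+\cdot/\Lambda)$ subconverge to a nonzero solution on $[0,\infty)$ of
\[
k'=w,\qquad 2w'=h-k^3,\qquad h'=kq,\qquad q'=-kh,
\]
with $k\geq0$, $q\geq0$ and $q(0)=0$. For this system $D'=h^2$. Since $Q=D-2w+q\geq0$ along the sequence, the limit has $D(0)\geq0$.

If $h(0)=0$, then $h\equiv0$ and $2k''=-k^3$, so $k$ changes sign. If $h(0)\neq0$, then $2wh\geq D>0$ on $(0,\infty)$. Either $w,h>0$, and $q$ becomes negative. Or $w,h<0$, so $w'<0$, and $k$ becomes negative. Each case is a contradiction.

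\underline{Step 2: Uniform decay.} It suffices to show that every sequence of admissible profiles has a subsequence along which the first estimate is uniform. Translate $s_0$ to $0$. By Step~1, a subsequence converges locally uniformly to a solution with $k\geq-\frac34$ and $q,Q,H\geq0$ on $[0,\infty)$. The limit is not the circle, where $H<0$. So $Q>0$ on $(0,\infty)$. This excludes $q\equiv0$, which would force $k$ to be constant and $Q\equiv0$.

The limit cannot satisfy $k\geq1$ everywhere. Otherwise $w(h-1)>0$ on $(0,\infty)$, and as before either $q$ or $k$ would become negative. By analyticity, there is thus a point $s_1>0$ at which $k<1$, $q>0$ and $Q>0$. For some $\delta>0$, all late members of the subsequence then satisfy $k<1$ and $q,Q\geq\delta$ at $s_1$.

Consider such a member on $(s_1,\infty)$. At a critical point of $k$ we have $q(1-k^2)=Q>0$, so $k<1$ throughout. At a local minimum of $q$ we have $kh=1$, hence $|h|>1$, and $0\leq q''=-wh-k^2q$. There $w(h-1)\leq0$, and therefore $q\geq Q\geq\delta$. Since $q\to\infty$, we conclude that $q\geq\delta$ on $[s_1,\infty)$. Now Lemma~\ref{lem:decay} applies with uniform constants.

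\underline{Step 3: The bound for $s_0$.} For $C_1$ large enough,
\[
k+2(1-kh)+C_1R\geq\tfrac12\qquad\text{for all }k\geq-\tfrac34,\ h\in\R .
\]
Indeed, the inequality is strict at the two zeros of $R$, and $R$ dominates at infinity. Integrating over $[0,s_0]$ and using $q(0)=q(s_0)=0$, we find $\int_0^{s_0}k\dd s\geq\frac12s_0-C_1Q(s_0)$. Steps~1 and~2 bound $Q(s_0)$ and $\int_{s_0}^\infty|k|\dd s$.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By reflection, it suffices to find a profile of each angle $\alpha>0$. The stated asymptotics then follow from Lemma~\ref{lem:decay} and $\gamma=(q-ih)e^{i\theta}$.

Let $\mathcal X$ be the Hilbert space of even $k\in W^{3,2}(\R)$ with $sk\in L^2(\R)$. For $k\in\mathcal X$, define $h,q$ by the last two equations in \eqref{ode}, with $q(0)=0$ and $h(0)=2k''(0)+k(0)^3$. With $\theta=\int_0^sk$, this means
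\[
(q+ih)(s)=ih(0)e^{i\theta(s)}+\int_0^se^{i(\theta(s)-\theta(\sigma))}\dd\sigma .
\]
Since $\int_\sigma^\infty|k|\leq C\|k\|_{\mathcal X}(1+\sigma)^{-1/2}$ for $\sigma\geq0$, we get
\[
|q-s|\leq C\big(\|k\|_{\mathcal X}+\|k\|_{\mathcal X}^3\big)(1+|s|)^{1/2}.
\]
The space $\mathcal X$ embeds compactly into $C^2_{loc}$, $W^{2,2}(\R)$ and $L^2((1+|s|)\dd s)$. Hence
\[
\mathcal N\colon\mathcal X\to L^2_{odd}(\R),\qquad \mathcal N(k)=(q-s)k-3k^2k',
\]
is continuous and compact, and $\mathcal N(k)=O(\|k\|_{\mathcal X}^2)$ as $k\to0$.

The operator $\mathcal Ak=(2k'''-sk,\int_\R k)$ is an isomorphism from $\mathcal X$ onto $L^2_{odd}(\R)\times\R$. Indeed, after Fourier transform, $\mathcal Ak=(g,\alpha)$ reads $\hat k'+2\xi^3\hat k=i\hat g$ with $\hat k(0)=\alpha$. The solution is
\[
\hat k(\xi)=e^{-\xi^4/2}\Big(\alpha+i\int_0^\xi e^{\eta^4/2}\hat g(\eta)\dd\eta\Big).
\]
Schur's test bounds $(1+|\xi|^3)\hat k$ in $L^2$, and the equation then bounds $\hat k'$. Note that $k_1=\mathcal A^{-1}(0,1)$ satisfies $k_1(0)>0$.

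The zeros of $\mathcal F_\alpha(k)=k-\mathcal A^{-1}(\mathcal N(k),\alpha)$ are exactly the curvatures of the profiles of angle $\alpha$. Consider the open set
\[
\mathcal O=\{k\in\mathcal X\mid k(0)>0,\ \inf k>-\tfrac34\}.
\]
The zeros in $\overline{\mathcal O}$ are admissible. By Lemmas~\ref{lem:depth} and~\ref{lem:center}, the only zero on $\partial\mathcal O$ is $k=0$, for $\alpha=0$. By Lemma~\ref{lem:bounds}, the zeros in $\overline{\mathcal O}$ are bounded in $\mathcal X$ when $\alpha$ is bounded, and there are none for very negative $\alpha$. Thus the Leray--Schauder degree $\deg(\alpha)$ of $\mathcal F_\alpha$ on the intersection of $\mathcal O$ with a large ball (see \cite{Dei}) is constant for $\alpha>0$ and vanishes for $\alpha<0$.

It remains to compute the jump at $\alpha=0$. Fix a ball $\mathbb B$ about $0$ on whose closure $\|\mathcal A^{-1}(\mathcal N(k),0)\|\leq\frac12\|k\|$. For small $|\alpha|$, the map $\mathcal F_\alpha$ has no zeros on $\partial\mathbb B$ and has degree $1$ on $\mathbb B$. Its zeros in $\mathbb B$ satisfy $k=\alpha k_1+O(\alpha^2)$. So they all lie in $\mathcal O$ if $\alpha>0$, and none does if $\alpha<0$. The degree on the part of $\mathcal O$ outside $\overline{\mathbb B}$ does not change at $\alpha=0$. Therefore $\deg(\alpha)=1$ for all $\alpha>0$.
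\end{proof}

\section{Short time existence}\label{sec:ste}

Throughout this section, $0<t\leq T\leq1$, $\rho=t^{1/4}$ and $y_j=(x-x_j)/\rho$. Constants do not depend on $t$ or $T$, and $\|\cdot\|$ is the $L^2$-norm in the space variable.

\subsection{An approximate solution}
Let $V_j(y)=y\tau_j^\pm$ for $\pm y\geq0$. Choose a parametrization $\Gamma_j$ of $\gamma_j$ which has unit speed outside a compact set, and for which $Z_j=\Gamma_j-V_j$ decays exponentially. By spreading the necessary shift of the parameter over a long interval, we may arrange that
\begin{equation}\label{speed}
\big||\Gamma_j'|^{-4}-1\big|\leq\tfrac14 .
\end{equation}
Let $\chi_j$ be smooth cutoff functions which equal $1$ near $x_j$ and have disjoint supports in the interior of $I$. We take the supports so small that $|f_0'-V_j'(\cdot-x_j)|\leq\frac14$ on $\operatorname{supp}\chi_j$. Then
\[
g_0=f_0-\sum_j\chi_jV_j(\cdot-x_j)
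\]
belongs to $W^{2,2}(I)$, and $g_0'(x_j)=0$.

Let $g$ solve $\partial_tg+\partial_x^4g=0$ with $g(0)=g_0$, keeping the values of $g$ and $\partial_xg$ on $\partial I$ fixed. If $I$ is an interval, subtracting a cubic polynomial makes these values zero. The spectral theorem and interpolation show that $g$ is smooth for $t>0$ and that
\begin{equation}\label{g}
\|\partial_x^m(g-g_0)\|\leq C\rho^{2-m}\quad(m=0,1),\qquad \|\partial_x^mg\|\leq C\rho^{2-m}\quad(m=2,3,4).
\end{equation}
Our approximate solution is
\[
\bar f(t,x)=g(t,x)+\sum_j\chi_j(x)\,\rho\,\Gamma_j(y_j).
\]
It is smooth for $t>0$ and agrees with $f_0$ to first order on $\partial I$.

\subsection{The analytic problem and its linearization}
Let $P_z$ be the orthogonal projection onto $z^\perp$. By \cite[Proposition~A.1]{RS},
\[
\nabla\E(f)=P_{\partial_xf}\big(|\partial_xf|^{-4}\partial_x^4f+F(\partial_xf,\partial_x^2f,\partial_x^3f)\big).
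\]
Here $F(z_1,z_2,z_3)$ is the sum of a term bilinear in $(z_2,z_3)$ and a term cubic in $z_2$, with coefficients depending smoothly on $z_1\neq0$. For $z=(z_1,\dots,z_5)\in(\R^d)^5$ and $f=\bar f+u$, put
\begin{align*}
\Psi(z)&=P_{z_1}\big(z_5+|z_1|^{-4}z_4+F(z_1,z_2,z_3)\big),\\
z[u]&=\big(\partial_xf,\ \rho\,\partial_x^2f,\ \rho^2\partial_x^3f,\ \rho^3\partial_x^4\bar f,\ \rho^3\partial_t\bar f\big).
\end{align*}
We shall solve the quasilinear parabolic system
\begin{equation}\label{AP}
\mathcal P(u):=\partial_tu+|\partial_xf|^{-4}\partial_x^4u+\rho^{-3}\Psi(z[u])-\lambda\vk_f=0,\qquad u=\partial_xu=0\ \text{ on }\partial I .
\end{equation}
Applying $P_{\partial_xf}$ to \eqref{AP} shows that $f$ then solves \eqref{EF}.

Near $x_j$, the model for $z[0]$ is
\[
z^j(y)=\big(\Gamma_j',\ \Gamma_j'',\ \Gamma_j''',\ \Gamma_j'''',\ \tfrac14(\Gamma_j-y\Gamma_j')\big).
\]
By \eqref{exp}, $\Psi(z^j)=0$. The last four components of $z^j$ decay exponentially. Note that
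\begin{equation}\label{flat}
\Psi=0\quad\text{and}\quad\partial_{z_m}\Psi=0\quad(m=1,2,3)\qquad\text{at all points }(z_1,0,0,0,0).
\end{equation}
Hence the coefficients
\[
b_{j,m}=\partial_{z_m}\Psi(z^j)\quad(m=1,2,3),\qquad b_{j,4}=|\Gamma_j'|^{-4}-1
\]
decay exponentially as well. We use the linear operator
\[
L=\partial_t+\partial_x^4+\sum_j\chi_j\sum_{m=1}^4\rho^{m-4}\,b_{j,m}(y_j)\,\partial_x^m .
\]

For $\nu\in(0,\frac14)$ put $\beta=\frac12-2\nu\in(0,\frac12)$ and $\Y_T=L^2\big((0,T),t^\nu\mathrm{d}t;L^2(I;\R^d)\big)$. Let $\X_T$ be the space of all $u$ with $t^{-1}u,\ \partial_tu,\ \partial_x^4u\in\Y_T$ and $u=\partial_xu=0$ on $\partial I$, with the corresponding norm. At a fixed time we use the scaled norms
\[
|u|_m=\sum_{i=0}^m\rho^{i-3/2}\|\partial_x^iu\| .
\]
Then
\begin{equation}\label{emb}
\int_0^T\rho^{-5}|u|_4^2\,t^\nu\dd t\leq C\|u\|_{\X_T}^2,\qquad |u(t)|_2\leq C\rho^\beta\|u\|_{\X_T}.
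\end{equation}
The first estimate is interpolation. For the second, use $\frac{\mathrm d}{\mathrm dt}\|u\|^2=2\langle\partial_tu,u\rangle$ and $\frac{\mathrm d}{\mathrm dt}\|\partial_x^2u\|^2=2\langle\partial_tu,\partial_x^4u\rangle$, and average over $(t/2,t)$.

\begin{prop}\label{prop:lin}
There are $\nu\in(0,\frac14)$ and $C>0$ such that, for all small $T$, the operator $L\colon\X_T\to\Y_T$ has a linear right inverse $S$ of norm at most $C$.
\end{prop}
\begin{proof}
\underline{Step 1: Near a marked point.} Let $L_j$ be the operator on $(0,\infty)\times\R$ obtained from $L$ by keeping only the $j$-th summand and omitting $\chi_j$. Put $\vartheta=\log\rho$, and write $u=\rho\,U(\vartheta,y_j)$ and $G=\rho^{-3}\tilde G(\vartheta,y_j)$. Then $L_ju=G$ becomes
\[
\tfrac14(\partial_\vartheta+1-y\partial_y)U+\partial_y^4U+\mathcal KU=\tilde G,\qquad \mathcal K=\sum_{m=1}^4b_{j,m}\partial_y^m .
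\]
The $\Y$-norm of $G$ is a constant multiple of the $L^2(\R^2)$-norm of $e^{-\beta\vartheta}\tilde G$.

For $\operatorname{Re}\zeta>0$ and $\phi\in L^2(\R)$, the equation $\frac14(\zeta+1-y\partial_y)U+\partial_y^4U=\phi$ is solved by $U=R_\zeta\phi$, where
\[
\hat U(\xi)=4\int_0^1\sigma^{\zeta+1}e^{-(1-\sigma^4)\xi^4}\hat\phi(\sigma\xi)\dd\sigma .
\]
Minkowski's inequality gives $\|U\|\leq\frac83\|\phi\|$. On $\{0<\eta<\xi\}$, the kernel of the map $\hat\phi\mapsto\xi^4\hat U$ is bounded by $4\xi^3e^{\eta^4-\xi^4}$. Its integrals in $\eta$ and in $\xi$ are at most $4$ and $1$, respectively. So Schur's test gives $\|\partial_y^4U\|\leq2\|\phi\|$. Thus $R_\zeta\colon L^2\to W^{4,2}$ is uniformly bounded and holomorphic in $\zeta$.

By \eqref{speed}, the operator $b_{j,4}\partial_y^4R_\zeta$ has norm at most $\frac12$. The remaining part of $\mathcal KR_\zeta$ is compact on $L^2$. Its norm tends to zero as $|\zeta|\to\infty$, because the equation shows that $R_\zeta\phi\to0$ in $L^2_{loc}$, uniformly for $\|\phi\|\leq1$. Hence $1+\mathcal KR_\zeta$ is invertible for large $|\zeta|$, with uniformly bounded inverse. By the analytic Fredholm theorem \cite[Theorem~VI.14]{ReS}, it is invertible outside a discrete subset of $\{\operatorname{Re}\zeta>0\}$.

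Choose $\beta\in(0,\frac12)$ so that the line $\operatorname{Re}\zeta=\beta$ misses these sets for all $j$. This fixes $\nu$. On this line, $R_\zeta(1+\mathcal KR_\zeta)^{-1}\colon L^2\to W^{4,2}$ is uniformly bounded. Taking the Fourier transform in $\vartheta$ and using Plancherel's theorem, we obtain a solution $u=S_jG$ of $L_ju=G$ with
\[
\sum_{m=0}^4\|\rho^{m-4}\partial_x^mu\|_{\Y}\leq C\|G\|_{\Y}.
\]
The equation then also bounds $\|\partial_tu\|_{\Y}$.

\underline{Step 2: Away from the marked points.} Let $L_0=\partial_t+\partial_x^4$ on $I$. Let $u=S_0G$ solve $L_0u=G$ with zero initial and boundary data. By density we may assume that $G$ vanishes near $t=0$. Testing with $t^{\nu-1}u$ and with $t^\nu\partial_tu$ gives
\begin{align*}
\tfrac{1-\nu}2\|t^{-1}u\|_{\Y_T}^2+\|t^{-1/2}\partial_x^2u\|_{\Y_T}^2&\leq\|G\|_{\Y_T}\|t^{-1}u\|_{\Y_T},\\
\|\partial_tu\|_{\Y_T}^2&\leq\tfrac\nu2\|t^{-1/2}\partial_x^2u\|_{\Y_T}^2+\|G\|_{\Y_T}\|\partial_tu\|_{\Y_T}.
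\end{align*}
So $S_0\colon\Y_T\to\X_T$ is bounded independently of $T$.

\underline{Step 3: Patching.} Choose a partition of unity $\psi_0,\dots,\psi_n$ on $I$ and cutoff functions $\tilde\psi_j$ equal to $1$ on $\operatorname{supp}\psi_j$. We require that $\tilde\psi_0$ vanishes near the marked points, and that $\chi_j=1$ on $\operatorname{supp}\tilde\psi_j$ for $j\geq1$. Extending by zero where necessary, put $\tilde SG=\sum_{j=0}^n\tilde\psi_jS_j(\psi_jG)$. Then
\[
L\tilde SG=G+\sum_{j=0}^n[L,\tilde\psi_j]S_j(\psi_jG)+\tilde\psi_0(L-L_0)S_0(\psi_0G).
\]
Each commutator lowers the order by one and thus gains a factor $\rho$. The coefficients of the last term are $O(e^{-c/\rho})$. Hence $\|L\tilde S-1\|\leq CT^{1/4}$, and $S=\tilde S(L\tilde S)^{-1}$ has the required properties for small $T$.
\end{proof}

\subsection{Contraction estimates}
The remainder $\mathcal R(u)=Lu-\mathcal P(u)$ contains no time derivative of $u$. We may therefore estimate it at each fixed time.

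\begin{lem}\label{lem:rem}
If $t$ and $|u|_2$ are small enough, then $\frac12\leq|\partial_x(\bar f+u)|\leq2$, and
\[
\|\mathcal R(0)\|\leq C\rho^{-2},\qquad \rho^{5/2}\|\mathcal R'(u)v\|\leq C\big(\rho^{1/2}+|u|_2\big)|v|_4+C|u|_4|v|_2 .
\]
\end{lem}
\begin{proof}
Write $\|\cdot\|_*=\rho^{-1/2}\|\cdot\|$ and $u_m=\rho^{m-1}\partial_x^mu$, and similarly for $v$. The scaled Sobolev inequalities give
\begin{equation}\label{sob}
\|u_m\|_*\leq|u|_m,\qquad \|u_m\|_\infty\leq C|u|_{m+1},\qquad \|u_2\|_\infty^2\leq C|u|_2|u|_4 .
\end{equation}
Define $z^0$ by $z_1^0=f_0'+\sum_j\chi_jZ_j'(y_j)$ and $z_m^0=\sum_j\chi_jz_m^j(y_j)$ for $m\geq2$. By \eqref{g}, the difference $e=z[0]-z^0$ satisfies
\begin{equation}\label{e}
\|e\|_*+\|(e_1,e_2,e_3)\|_\infty\leq C\rho^{1/2}.
\end{equation}
On $\{\chi_j=1\}$ we have
\[
z^0-z^j(y_j)=(g_0',0,0,0,0),\qquad |g_0'|\leq C|x-x_j|^{1/2}=C\rho^{1/2}|y_j|^{1/2}.
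\]
There, also $|z_1^0|^2-|\Gamma_j'|^2=2\langle g_0',Z_j'\rangle$, because $|f_0'|=|V_j'|=1$. Outside these sets, $z^0=(f_0',0,0,0,0)+O(e^{-c/\rho})$. The bounds for $|\partial_x(\bar f+u)|$ follow.

Now use $\Psi(z^j)=0$, \eqref{flat} and the exponential decay in $y_j$. They show that
\[
\|\Psi(z)\|_*+\sum_{m=1}^3\Big\|\partial_{z_m}\Psi(z)-\sum_j\chi_jb_{j,m}\Big\|_*+\Big\||z_1|^{-4}-1-\sum_j\chi_jb_{j,4}\Big\|_\infty\leq C\rho^{1/2}
\]
for $z=z^0$. By \eqref{e}, and since $\Psi$ is affine in $(z_4,z_5)$, the same holds for $z=z[0]$. The term $\rho^3\lambda\vk_f=\rho^2\lambda|z_1|^{-2}P_{z_1}z_2$ contributes at most $C\rho^2$ to $\|\rho^3\mathcal R(0)\|_*$, and at most $C\rho^2|v|_2$ to $\|\rho^3\mathcal R'(u)v\|_*$. This proves the first estimate, and the second for $u=0$.

Apart from the term with $\lambda$, the structure of $F$ shows that $\rho^3|\mathcal R'(u)v-\mathcal R'(0)v|$ is bounded pointwise by a constant times
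\begin{align*}
&|u_1||v_4|+|u_4||v_1|+|u_1|\,\bar z\,(|v_1|+|v_2|+|v_3|)+|u_2||v_3|\\
&\quad+\big(|u_2|+|u_2|^2+|u_3|\big)|v_2|+\big(|u_2|+|u_2|^3+|u_3|+|u_2||u_3|\big)|v_1|,
\end{align*}
where $\bar z=\sum_{m\geq2}|z_m[0]|$ satisfies $\|\bar z\|_*\leq C$. By \eqref{sob}, the $\|\cdot\|_*$-norm of each term is at most $C(|u|_2|v|_4+|u|_4|v|_2)$.
\end{proof}

\subsection{The fixed point argument}

\begin{prop}\label{prop:ste}
For small $T>0$, problem \eqref{AP} has a solution $u\in\X_T$ with $|u(t)|_2\leq C\rho^\beta$.
\end{prop}
\begin{proof}
Let $\nu$ and $S$ be as in Proposition~\ref{prop:lin}. By \eqref{emb}, Lemma~\ref{lem:rem} applies on the closed unit ball of $\X_T$ if $T$ is small. For $u,v$ in this ball, it gives
\[
\|\mathcal R(0)\|_{\Y_T}\leq CT^{\nu/2},\qquad \|\mathcal R(u)-\mathcal R(v)\|_{\Y_T}\leq C\big(T^{1/8}+T^{\beta/4}\big)\|u-v\|_{\X_T}.
\]
Thus $u\mapsto S\mathcal R(u)$ is a contraction of the ball into itself for small $T$. Its fixed point satisfies $Lu=\mathcal R(u)$, which is \eqref{AP}.
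\end{proof}

\section{Parabolic smoothing and long time behavior}\label{sec:end}

\begin{lem}\label{lem:smooth}
The solution in Proposition~\ref{prop:ste} is smooth on $(0,T)\times I$.
\end{lem}
\begin{proof}
On compact time intervals in $(0,T)$, equation \eqref{AP} has the form $\partial_tu+a\,\partial_x^4u=G$. Here $a=|\partial_xf|^{-4}$ is positive and H\"older continuous, and
\[
|G|\leq C\big(1+|\partial_x^2u|^3+(1+|\partial_x^2u|)|\partial_x^3u|\big).
\]
We apply the parabolic Sobolev embeddings and the linear $L^p$-theory \cite{Sol}, each time after a cutoff in $t$. From $\partial_tu,\partial_x^4u\in L^2$ we get $\partial_x^2u\in L^{10}$ and $\partial_x^3u\in L^{10/3}$, so $G\in L^{5/2}$. The next two iterations give $G\in L^4$ and $G\in L^{20}$. Then $\partial_x^3u$ is H\"older continuous, and repeated use of the Schauder theory in \cite{Sol} proves the claim.
\end{proof}

For large times we rely on the following known result. See \cite{DKS,MP} for closed curves and \cite{Lin,DPS} for clamped curves.

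\begin{thm}\label{thm:known}
Let $\lambda>0$. A smooth solution of \eqref{EF} on $[t_0,t_1]\times I$ with zero tangential velocity extends to a smooth solution on $[t_0,\infty)\times I$. As $t\to\infty$, it converges smoothly after reparametrization to an elastica, i.e.\ to a solution of $\nabla\E=\lambda\vk$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ste} and Lemmas~\ref{lem:rem} and~\ref{lem:smooth}, $f=\bar f+u$ is a smooth family of immersions solving \eqref{EF}. By \eqref{sob}, \eqref{e} and $|u|_2\leq C\rho^\beta$,
\begin{equation}\label{close}
\Big\|\partial_xf-f_0'-\sum_j\chi_jZ_j'(y_j)\Big\|_\infty+\Big\|\rho\,\partial_x^2f-\sum_j\chi_j\Gamma_j''(y_j)\Big\|_*\leq C\rho^\beta .
\end{equation}
Likewise, $\|f-f_0-\sum_j\chi_j\rho Z_j(y_j)\|_\infty\leq C\rho^{1+\beta}$. Since $Z_j$, $Z_j'$ and $\Gamma_j''$ decay exponentially, these estimates give (i) and (ii). They also give (iii), because
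\[
\rho\,|\vk|^2\dd s=|\partial_xf|^{-3}\,\big|P_{\partial_xf}(\rho\,\partial_x^2f)\big|^2\,\rho^{-1}\dd x .
\]

Let $\lambda>0$, and let $\theta=\langle\partial_tf,\partial_sf\rangle$ be the tangential velocity, which vanishes on $\partial I$. Choose a smooth function $\eta(t)$ equal to $0$ for $t\leq T/4$ and to $1$ for $t\geq T/2$. The flow $\Phi$ of the vector field $-\eta\theta/|\partial_xf|$ on $I$ is the identity for $t\leq T/4$ and fixes $\partial I$. The family $f(t,\Phi(t,\cdot))$ solves \eqref{EF} and has zero tangential velocity for $t\geq T/2$. We continue it by Theorem~\ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonunique}]
Any interior point at which $f_0$ has no corner may be added to the marked points, with any angle in $2\pi\mathbb Z$. Add a variable point $x$ with angle $2\pi$, and keep all other choices fixed. By Theorem~\ref{thm:main}\,(iii), the image of $\frac12t^{1/4}|\vk|^2\dd s$ under $f(t)$ converges to a fixed measure plus a positive multiple of $\delta_{f_0(x)}$. This limit is invariant under reparametrization, and $f_0(x)$ takes uncountably many values. This proves the first claim.

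Now let $f_0$ be closed and planar, and use the standard orientation at all marked points. By \eqref{close}, $\partial_xf$ is uniformly close to $\Gamma_j'(y_j)$ on a small interval around $x_j$, and to $f_0'$ outside these intervals. Hence $2\pi$ times the turning number of $f(t)$ equals the total signed curvature of the regular arcs of $f_0$ plus $\sum_j\alpha_j$. One further marked point, with a suitable angle in $2\pi\mathbb Z$, adjusts the turning number to any given integer.
\end{proof}

\end{document}
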